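\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bt}{\boxtimes}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tw}[1]{{}^{\sigma}\!#1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\supp}{supp}

\title{Permutation-twisted modules of extensions:\\ existence, number and multiplicities}
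\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we classify the irreducible twisted modules of a simple current extension of a tensor product of $C_2$-cofinite vertex operator algebras, for every automorphism that lifts a permutation of the factors. We give an exact criterion for a twisted module of the tensor product to occur, and closed formulas for the number of modules containing it and for its multiplicity. The permutation is arbitrary and the factors need not be rational. For rational factors we also treat extensions that are not by simple currents, and identify their twisted modules with certain modules over an explicit algebra in an untwisted module category. The examples include binary code vertex operator algebras, symplectic fermions and the Moonshine module.

\vspace{.5em}
\noindent{\bf Keywords}: Vertex operator algebras, twisted modules, permutation orbifolds, simple currents, crossed braided categories.
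\end{abstract}

\section{Introduction}

Let $G$ be a finite group acting on a vertex operator algebra (VOA) $V$. The representations of the orbifold $V^G$ are built from the $g$-twisted $V$-modules with $g\in G$ \cite{DRX,M1}. Finiteness and rationality of $V^G$ were established for solvable groups in \cite{Mi15,CM}, and the recent preprint \cite{Ri} treats all finite groups. The categorical structure of twisted modules is also well understood \cite{M1,Xu,DNRX}. These general results, however, do not list the twisted modules of a given VOA.

Such lists are available for lattice VOAs \cite{Le}, for permutations of a tensor power \cite{BDM}, and for automorphisms of a simple current extension that fix the base algebra pointwise \cite{La,Y}. Code VOAs and the Moonshine VOA have automorphisms that mix the last two types, and Lam and Yu \cite{LY} began the study of this case. They take a rational, $C_2$-cofinite, self-dual $V$, a simple current extension $U=\bigoplus_{\alpha\in D}U_\alpha$ of $V^{\otimes k}$, and a lift of the $k$-cycle $\sigma$. Let $T_\sigma(W)$ be the twisted module that \cite{BDM} attaches to an irreducible $V$-module $W$, and let $D_W\le D$ be its stabilizer. By \cite[Theorems 5.2 and 5.8]{LY}, suitable modules induced from $T_\sigma(W)$ are irreducible and twisted by some automorphism. Moreover, if the number $j$ of irreducible $\sigma$-twisted modules containing $T_\sigma(W)$ is nonzero, then the multiplicity $n$ of $T_\sigma(W)$ in them satisfies
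\[
n^2j=|D_W:(1-\sigma)D|.
\]
The description depends on a $2$-cocycle that is not computed. It leaves open when $j\ne0$, which automorphism twists an induced module, and how the index splits into $n^2$ and $j$.

In this article, we answer these questions for an arbitrary permutation $\sigma$, for every lift $g$ of $\sigma$, and without assuming rationality or self-duality. Write $\alpha\in D$ as a word $(\alpha_{p,i})$ of simple currents, where $p$ runs over the cycles of $\sigma$ and $i$ over the positions in a cycle. Let $s\alpha$ be the tuple of sums along the cycles. Now $W$ is a tuple of irreducible modules, one for each cycle. We prove that the commutator of the cocycle is, up to inversion,
\[
\Omega_W(\alpha,\beta)=\phi_W(s\alpha,s\beta)\prod_p\prod_{i<l}b(\alpha_{p,i},\beta_{p,l}).
\]
Here $b$ is the bicharacter given by conformal weights. The factor $\phi_W$ is the usual bicharacter on the stabilizer of the \emph{untwisted} module $W$; it is explicit when the stabilizers of the entries of $W$ are cyclic. Our main result, Theorem \ref{main}, says that $T_\sigma(W)$ lies in an irreducible $g$-twisted module exactly when one explicit character of $D^\sigma$ is trivial, and that then
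\[
j=|R_W:(1-\sigma)D|,\qquad n=\sqrt{|D_W:R_W|},\qquad R_W=\operatorname{rad}\Omega_W.
\]

The proof uses the monodromy around a twisted module to move all tensor factors of a cycle into one position. The same method applies to extensions that are not by simple currents. For rational factors, Theorem \ref{general} extends the equivalence of \cite{BDM} to every extension of the tensor product.

Several ingredients come from earlier work. We use the crossed braided categories of McRae \cite{M1} and the intertwining operators of Dong, Li, Xu and Yu \cite{DLXY}; see \cite{Gu} for a geometric form of the latter. Module categories defined by iterated tensor products appear in \cite{BFRS,Pa}, and the abstract description of twisted modules of an extension as twisted-local modules appears in \cite{BJLP,GLM}. The bicharacter $\phi_W$ and the role of its radical go back to \cite{FSS,FRS}, and $\Omega_W$ plays the part of Lepowsky's commutator map for lattices \cite{Le}. Section \ref{S4} is Clifford theory in the manner of \cite{La,Y,FRS,SY,LY}. What is new is the computation of the form and of the existence character in the permutation-twisted sector, together with Theorem \ref{general}.

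The article is organized as follows. Section \ref{S2} fixes notation and records the properties of the monodromy. Section \ref{S3} treats permutation orbifolds and arbitrary extensions. Section \ref{S4} deals with simple current extensions and an arbitrary automorphism. The main theorem is proved in Section \ref{S5}, and Section \ref{S6} contains examples.

\section{Basics}\label{S2}

In this section, we collect the facts on tensor products of twisted modules that are needed later. The VOAs $V$, $V^0$ and $V_p$ are always simple, $C_2$-cofinite and of CFT type. Modules and twisted modules are grading-restricted generalized ones. We write $h(M)$ for the conformal weight of an irreducible module and put $\e(x)=\exp(2\pi\sqrt{-1}\,x)$.

The category $\cC_V$ of $V$-modules is a braided tensor category whose objects have finite length \cite{H,HLZ}. Its product $\bt$ is right exact, its braiding is denoted by $c$, and $\theta=\e(L(0))$ is a twist. We suppress associativity and unit constraints. Our convention for a $g$-twisted module is
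\[
Y(gv,e^{2\pi\sqrt{-1}}z)=Y(v,z).
\]

\subsection{Tensor products and monodromy}

\begin{thm}[\cite{M1}; see also \cite{HKL,CKM}]\label{McR}
Let $G$ be a finite automorphism group of a simple VOA $U$, and assume that $\cC_{U^G}$ has the tensor structure of \cite{HLZ}. Let $\Rep(U)$ be the category of modules $(X,\mu)$ for the commutative algebra $U$ in $\cC_{U^G}$.
\begin{enumerate}
\item The $g$-twisted $U$-modules are the objects with $\mu(g\bt1)c_{X,U}c_{U,X}=\mu$.
\item Every indecomposable object is $g$-twisted for some $g\in G$.
\item $\Rep(U)$ is a braided $G$-crossed category with untwisted part $\cC_U$. Its product is a quotient of that of $\cC_{U^G}$, and its constraints are induced from $\cC_{U^G}$.
\end{enumerate}
\end{thm}

Fix $\sigma\in\Aut(V^0)$ of finite order. The algebra $B=(V^0)^{\langle\sigma\rangle}$ is $C_2$-cofinite by \cite{Mi15}, so the theorem applies to $V^0$. Let $\cM$ be the category of $\sigma$-twisted $V^0$-modules. For $M\in\cC_{V^0}$, let $\tw M$ be the space $M$ with vertex operators $Y_M(\sigma^{-1}v,z)$. For $T\in\cM$, the crossed braiding gives a natural isomorphism in $\cM$,
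\[
t_{M,T}=c_{T,M}\,c_{M,T}\,(\theta_M\bt1):\ M\bt T\longrightarrow \tw M\bt T.
\]
It is induced by the map $\theta_{M\bt_BT}(1\bt\theta_T^{-1})$ of $\cC_B$.

In a product $L_1\bt\cdots\bt L_d\bt T$ with all $L_i$ untwisted, we write $t_{L_i}$ for the map $1\bt t_{L_i,\,L_{i+1}\bt\cdots\bt T}$. A factor keeps its name when it is moved or replaced by its conjugate, so powers such as $t_L^m$ make sense.

\begin{lemma}\label{rules}
\begin{enumerate}
\item The map $t_L$ commutes with morphisms acting only on $L$, only to the left of $L$, or only to the right of $L$. In particular the maps $t_{L_i}$ commute with one another. Moreover, $t_{L\bt L'}=t_Lt_{L'}$.
\item Let $L$ be the left neighbour of $L'$ and let $m\ge m'\ge0$. Suppose that ${}^{\sigma^l}\!L$ and $L'$ have trivial double braiding for $1\le l\le m-m'$. Then
\[
c_{{}^{\sigma^m}\!L,\,{}^{\sigma^{m'}}\!L'}\circ t_L^m\,t_{L'}^{m'}=t_L^m\,t_{L'}^{m'}\circ c_{L,L'}.
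\]
\end{enumerate}
\end{lemma}

\begin{proof}
The commutation statements in (1) express naturality. The product rule follows from the formula for $t$ in terms of $\theta$. For (2), the hexagon axioms in $\cC_B$ give
\[
t_{L,L'\bt T}=(c_{L',\tw L}\bt1)(1\bt t_{L,T})(c_{L,L'}\bt1).
\]
Composing with $c_{\tw L,L'}\bt1$ proves the case $(m,m')=(1,0)$, and iteration proves the case $(m-m',0)$. The remaining factor $(t_Lt_{L'})^{m'}=t_{L\bt L'}^{m'}$ commutes with the braiding by naturality.
\end{proof}

\begin{lemma}\label{intw}
Let $M\in\cC_{V^0}$ and $T,T'\in\cM$ be irreducible. Then $\Hom(M\bt T,T')$ is the space $I\binom{T'}{M\ T}$ of intertwining operators defined by the twisted Jacobi identity. Composition with $t$ sends an operator $\cY$ to $(m,z)\mapsto\cY(\theta m,e^{2\pi\sqrt{-1}}z)$.
\end{lemma}

\begin{proof}
The rational case is in \cite[Section 3]{DLXY}, and the argument is the same in general. By \cite[Section 3.5]{CKM} and \cite[Section 4.2]{M1}, the morphisms are the $B$-intertwining operators $\cY$ for which the matrix coefficients of
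\[
Y(v,z_1)\cY(m,z_2),\qquad \cY(m,z_2)Y(v,z_1),\qquad \cY(Y(v,z_1-z_2)m,z_2)
\]
are analytic continuations of one another, on principal branches, for all $v\in V^0$. No logarithms occur, since $L(0)$ is semisimple on irreducible modules. Let $\sigma v=\e(\lambda)v$ and fix $z_2$. After multiplication by $z_1^\lambda$, the three coefficients are Laurent series with finite principal parts at $z_1=\infty$, $0$ and $z_2$, respectively. Hence the condition says that they are the expansions of one rational function of $z_1$ with no other poles. By the residue theorem, this is the twisted Jacobi identity. The last assertion holds because the double braiding of $\cC_B$ is the continuation $z\mapsto e^{2\pi\sqrt{-1}}z$.
\end{proof}

An \emph{extension} of $V^0$ is a simple VOA $U\supset V^0$ with the same conformal vector. It is a commutative algebra in $\cC_{V^0}$ with $\theta_U=1$. A \emph{lift} of $\sigma$ is a finite order automorphism $g$ of $U$ with $g|_{V^0}=\sigma$. It is a module isomorphism $g:\tw U\to U$.

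\begin{lemma}\label{local}
The $g$-twisted $U$-modules are the objects $X\in\cM$ with a unital associative action $\mu:U\bt X\to X$ such that
\begin{equation}\label{loc}
\mu\,(g\bt1)\,t_{U,X}=\mu.
\end{equation}
\end{lemma}

\begin{proof}
Since $U$ is commutative, an action of $U$ in $\cC_B$ factors through the product over any intermediate subalgebra. As $\theta_U=1$, equation \eqref{loc} is equivalent to $\mu(g\bt1)c_{X,U}c_{U,X}=\mu$ in $\cC_B$. The latter forces $X$ to be $\sigma$-twisted over $V^0$ and untwisted over $U^{\langle g\rangle}$. The tensor structure of $\cC_{U^{\langle g\rangle}}$ is induced from $\cC_B$ \cite{CKM}, so the equation is equivalent to the same equation in that category. Now apply Theorem \ref{McR}(1).
\end{proof}

\subsection{Simple currents}

A \emph{simple current} is an invertible object of $\cC_V$. The isomorphism classes of simple currents form a finite abelian group $E(V)$, written additively, with representatives $J_a$. Define $q(a)\in\C^*$ by $c_{J_a,J_a}=q(a)\,\mathrm{id}$. The double braiding of $J_a$ and $J_{a'}$ is the scalar
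\[
b(a,a')=\frac{q(a+a')}{q(a)q(a')}=\e\bigl(h(J_{a+a'})-h(J_a)-h(J_{a'})\bigr).
\]
If $\cC_V$ is ribbon and $J_a$ has dimension $1$, then $q(a)=\e(h(J_a))$ \cite[Section 2]{FRS}.

Let $T$ be an irreducible module, twisted or not, and put $E_T=\{a\mid J_a\bt T\cong T\}$. Choose isomorphisms $f_a:J_a\bt T\to T$ for $a\in E_T$, and define $\phi_T(a,a')\in\C^*$ by
\begin{equation}\label{phi}
f_a(1\bt f_{a'})=\phi_T(a,a')\,f_{a'}(1\bt f_a)(c_{J_a,J_{a'}}\bt1).
\end{equation}
This scalar does not depend on the choices. The hexagon axioms show that $\phi_T$ is a bicharacter, and clearly $\phi_T(a,a)=q(a)^{-1}$.

\section{Permutation orbifolds}\label{S3}

In this section, we describe the product of an untwisted module with a permutation-twisted module, including its associativity and its monodromy. Let
\[
V^0=V_1^{\otimes k_1}\otimes\cdots\otimes V_r^{\otimes k_r},\qquad \bar V=V_1\otimes\cdots\otimes V_r.
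\]
The tensor factors of $V^0$ are indexed by the \emph{slots} $x=(p,i)$, $1\le i\le k_p$, ordered lexicographically. Let $\sigma=\sigma_1\cdots\sigma_r$, where $\sigma_p$ acts on the $p$-th block by the shift
\begin{equation}\label{shift}
v_1\otimes\cdots\otimes v_{k_p}\longmapsto v_{k_p}\otimes v_1\otimes\cdots\otimes v_{k_p-1}.
\end{equation}
After renumbering, every permutation of the factors of $V^{\otimes k}$ has this form.

Call a $V^0$-module \emph{pure} if it has the form $M=\bigotimes_xM_x$. Irreducible modules are pure. By \cite{M2}, morphisms, products and braidings of pure modules are computed slot by slot. In particular, the braiding of two modules concentrated in different slots is the canonical identification of the two products, and their double braiding is trivial. Using the shift \eqref{shift} on vectors, we identify $\tw M$ with the pure module having $M_{p,i-1}$ in the slot $(p,i)$. This respects products, since it permutes the factors of the universal intertwining operator. Let $\iota:\cC_{\bar V}\to\cC_{V^0}$ be the braided tensor functor that places a $\bar V$-module in the slots $(p,1)$.

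\subsection{Structure of twisted modules}

Recall the operator $\Delta_k(z)=\exp\bigl(\sum_{n\ge1}a_nz^{-n/k}L(n)\bigr)k^{-L(0)}z^{(1/k-1)L(0)}$ of \cite{BDM}; the values of the constants $a_n$ will not matter. For a $V_p$-module $W_p$, there is a $\sigma_p$-twisted module $T_{\sigma_p}(W_p)$ on the space $W_p$, determined by
\[
Y(v\otimes\mathbf 1\otimes\cdots\otimes\mathbf 1,z)=Y_{W_p}(\Delta_{k_p}(z)v,z^{1/k_p}).
\]
For $W=\bigotimes_pW_p$, put $T_\sigma(W)=\bigotimes_pT_{\sigma_p}(W_p)$.

\begin{thm}[\cite{BDM}, {\cite[Sections 2 and 5]{DLXY}}]\label{known}
\begin{enumerate}
\item The map $W\mapsto T_\sigma(W)$ is a bijection from the irreducible $\bar V$-modules to the irreducible objects of $\cM$. If all $V_p$ are rational, then $\cM$ is semisimple.
\item For irreducible $\bar V$-modules $M,W,W'$, there is an isomorphism
\[
I\binom{W'}{M\ \ W}\cong I\binom{T_\sigma(W')}{\iota M\ \ T_\sigma(W)}.
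\]
It is the tensor product over $p$ of the maps $\cY\mapsto\overline\cY$ determined by
$\overline\cY(m\otimes\mathbf 1\otimes\cdots\otimes\mathbf 1,z)=\cY(\Delta_{k_p}(z)m,z^{1/k_p})$.
\end{enumerate}
\end{thm}

Define $F:\cC_{\bar V}\to\cM$ by $F(W)=\iota W\bt T_\sigma(\bar V)$, so that $F(M\bt W)=\iota M\bt F(W)$.

\begin{lemma}\label{first}
Let $W,W'$ be irreducible $\bar V$-modules and $T=T_\sigma(W)$.
\begin{enumerate}
\item $\Hom(F(W),T_\sigma(W'))\cong\Hom(W,W')$.
\item $\iota J_a\bt T\cong T_\sigma(J_a\bt W)$ for $a\in E(\bar V)$.
\item $\phi_T(\iota a,\iota a')=\phi_W(a,a')$ for $a,a'\in E_W$.
\item Let $L$ be an irreducible $V^0$-module concentrated in the slot $(p,1)$. For every morphism $f:L\bt T\to T_\sigma(W')$, we have $f\,t_L^{k_p}=\e(h(W')-h(W))f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{intw} and Theorem \ref{known}(2). The same results give a nonzero map between the two sides of (2), and both sides are irreducible.

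For (3), let $\pi$ span $\Hom(F(W),T)$; it is surjective. Take isomorphisms $f_a:J_a\bt W\to W$ and $f'_a:\iota J_a\bt T\to T$. The space $\Hom(\iota J_a\bt F(W),T)$ is one-dimensional and contains the nonzero elements $\pi F(f_a)$ and $f'_a(1\bt\pi)$. Rescale $f'_a$ so that they agree. Now apply $F$ to equation \eqref{phi} for $W$, compose with $\pi$, and cancel the epimorphism $1\bt1\bt\pi$. The result is \eqref{phi} for the maps $f'_a$, with the scalar $\phi_W(a,a')$.

For (4), put $k=k_p$ and let $f$ correspond to $\overline\cY$. The vectors with $\mathbf 1$ outside the slot $(p,1)$ generate $L$ and are fixed by the identification ${}^{\sigma^k}\!L=L$, so it suffices to evaluate on them. By Lemma \ref{intw}, composition with $t_L^k$ replaces $m$ by $\theta^km$ and $z^{1/k}$ by $e^{2\pi\sqrt{-1}}z^{1/k}$. The second substitution turns $\Delta_k(z)$ into $\Delta_k(z)\theta^{1-k}$. We therefore obtain
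\[
\cY\bigl(\theta\Delta_k(z)m,\ e^{2\pi\sqrt{-1}}z^{1/k}\bigr).
\]
The exponents of $\cY$ lie in $h(W')-h(W)-h(L)+\Z$, and $\theta=\e(h(L))$. This proves (4).
\end{proof}

\subsection{Tensor products for twisted modules}

Let $M$ be pure. Regard $M_{p,i}$ as a $\bar V$-module, with the vacuum module in all factors but the $p$-th, and set
\[
\Phi(M)=M_{1,1}\bt M_{1,2}\bt\cdots\bt M_{r,k_r}\in\cC_{\bar V}.
\]
Let $\varphi_{M,N}:\Phi(M)\bt\Phi(N)\to\Phi(M\bt N)$ be the shuffle braid, which contains one crossing $c_{M_x,N_y}$ for each pair $x>y$. This makes $\Phi$ a tensor functor on direct sums of pure modules, because both sides of the coherence axiom are the same positive permutation braid. Let $\gamma_M:\Phi(M)\to\Phi(\tw M)$ be the product over $p$ of the braidings
\[
c_{M_{p,1}\bt\cdots\bt M_{p,k_p-1},\ M_{p,k_p}}.
\]

In $\iota\Phi(M)$ the factor $M_{p,i}$ sits in the slot $(p,1)$, and $t^{i-1}$ carries it to the slot $(p,i)$. We thus obtain an isomorphism, natural in $M$ and in $T\in\cM$,
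\[
\Xi_{M,T}=\prod_{(p,i)}t_{M_{p,i}}^{\,i-1}:\ \iota\Phi(M)\bt T\longrightarrow M\bt T.
\]

\begin{prop}\label{key}
For pure modules $M,N$ and $T\in\cM$, we have
\begin{align}
\Xi_{M\bt N,T}\,(\iota\varphi_{M,N}\bt1)&=\Xi_{M,N\bt T}\,(1\bt\Xi_{N,T}),\label{key1}\\
t_{M,T}\,\Xi_{M,T}&=\Xi_{\tw M,T}\,(\iota\gamma_M\bt1)\prod_pt_{M_{p,k_p}}^{\,k_p}.\label{key2}
\end{align}
\end{prop}

\begin{proof}
The right side of \eqref{key1} first applies $\prod t_{M_{p,i}}^{i-1}\prod t_{N_{p,i}}^{i-1}$. It then identifies $M\bt N$ with $\bigotimes_x(M_x\bt N_x)$, and this identification is the shuffle braid of the factors in their final slots. By Lemma \ref{rules}(1), the left side applies the shuffle first and the same powers of $t$ afterwards. It is therefore enough to show that each crossing $c_{M_x,N_y}$, $x>y$, commutes with the product of these powers. The powers attached to other factors commute with it by Lemma \ref{rules}(1).

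Let $x=(p,i)$ and $y=(p,i')$ with $i>i'$. Both factors start in the slot $(p,1)$. For $1\le l\le i-i'$ we have $l<k_p$, so the conjugate of the first factor by $\sigma^l$ lies in another slot. Hence Lemma \ref{rules}(2) applies with $(m,m')=(i-1,i'-1)$. If $x$ and $y$ belong to different cycles, all double braidings concerned are trivial. Then Lemma \ref{rules}(2) applies to the crossing or to its inverse $c_{N_y,M_x}$, according to which exponent is larger. This proves \eqref{key1}.

By Lemma \ref{rules}(1), the left side of \eqref{key2} is $\prod t_{M_{p,i}}^{\,i}$, followed by the crossings that move each $M_{p,k_p}$ to the front of its block. Apply the maps $t_{M_{p,k_p}}^{k_p}$ first; they return $M_{p,k_p}$ to the slot $(p,1)$. For $i<k_p$, the crossing of $M_{p,i}$ with $M_{p,k_p}$ commutes with $t_{M_{p,i}}^{\,i}$, by Lemma \ref{rules}(2) with $(m,m')=(i,0)$. So the crossings may be performed next, and they compose to $\iota\gamma_M$. The remaining powers of $t$ form $\Xi_{\tw M,T}$.
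\end{proof}

\subsection{Arbitrary extensions}

In this subsection only, assume that all $V_p$ are rational. Then every $V^0$-module is a direct sum of pure ones. An extension $U$ of $V^0$ thus gives an associative algebra $A=\Phi(U)$ in $\cC_{\bar V}$, which need not be commutative.

We define a natural map $\rho_{M,W}:\Phi(M)\bt W\to\Phi(\tw M)\bt W$. For one cycle of length $k$, let
\[
\rho_{M,W}=(c_{M_1\bt\cdots\bt M_{k-1},M_k}\bt1_W)\circ\bigl(1\bt\theta_{M_k\bt W}(1\bt\theta_W^{-1})\bigr).
\]
In general, take the tensor product of these maps over the cycles and extend additively. We also extend $T_\sigma$ additively.

\begin{thm}\label{general}
Let $V_1,\dots,V_r$ be rational, let $U$ be any extension of $V^0$, and let $g$ be a lift of $\sigma$. The category of $g$-twisted $U$-modules is equivalent to the category of $A$-modules $(W,\nu)$ in $\cC_{\bar V}$ that satisfy
\begin{equation}\label{cyc}
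\nu\,(\Phi(g)\bt1)\,\rho_{U,W}=\nu.
\end{equation}
The module corresponding to $(W,\nu)$ is isomorphic to $T_\sigma(W)$ as a twisted $V^0$-module.
\end{thm}

\begin{proof}
Both $\cC_{\bar V}$ and $\cM$ are semisimple. By Lemma \ref{first}(1), $F(W)\cong T_\sigma(W)$, and hence $F$ is an equivalence. The formula $\mu\,\Xi_{U,F(W)}=F(\nu)$ therefore gives a bijection between morphisms $\mu:U\bt F(W)\to F(W)$ and morphisms $\nu:A\bt W\to W$. It is compatible with morphisms in $W$. By \eqref{key1} and naturality, $\mu$ is a unital associative action if and only if $\nu$ is.

Let $L$ be a $V_p$-module, regarded as a $\bar V$-module. Applying Lemma \ref{first}(4) to the irreducible summands of $L$, $W$ and $L\bt W$, we get
\[
t^{k_p}_{\iota L,F(W)}=F\bigl(\theta_{L\bt W}(1\bt\theta_W^{-1})\bigr).
\]
The map inside $F$ affects only the $p$-th tensor factor. Thus \eqref{key2} reads
$t_{U,F(W)}\,\Xi_{U,F(W)}=\Xi_{\tw U,F(W)}\,F(\rho_{U,W})$.
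It follows that \eqref{loc} is equivalent to \eqref{cyc}, and Lemma \ref{local} completes the proof.
\end{proof}

\begin{rem}
If the factors are also self-dual, the theorem covers every finite order automorphism $g$ of $U$ that permutes them as subalgebras. On a cycle of length $k$, identify the $i$-th factor with the first by means of $g^{i-1}$, and let $\eta$ be the restriction of $g^k$ to the first factor $V$. Then $g$ acts on $(V^{\langle\eta\rangle})^{\otimes k}$ by \eqref{shift}, and $V^{\langle\eta\rangle}$ is rational and $C_2$-cofinite \cite{Mi15,CM}.
\end{rem}

\section{Simple current extensions}\label{S4}

In this section, $V^0$ and the finite order automorphism $\sigma$ are arbitrary. Let
\[
U=\bigoplus_{\alpha\in D}U_\alpha,\qquad U_\alpha\cong J_\alpha,
\]
be an extension of $V^0$ graded by a subgroup $D\le E(V^0)$. Since $U$ is simple, the multiplications $m_{\alpha,\beta}:U_\alpha\bt U_\beta\to U_{\alpha+\beta}$ are isomorphisms. Commutativity gives $m_{\alpha,\beta}=m_{\beta,\alpha}c_{U_\alpha,U_\beta}$, and in particular $q(\alpha)=1$. The group $H=\irr(D)$ acts on $U$ through the grading, and it consists of all automorphisms that fix $V^0$ pointwise.

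Let $g$ be a lift of $\sigma$. Then $gU_\alpha=U_{\sigma\alpha}$, where $U_{\sigma\alpha}\cong\tw U_\alpha$, and the lifts of $\sigma$ form the coset $gH$. We do not require $g$ to have the same order as $\sigma$.

Fix an irreducible $T\in\cM$. Put $D_T=D\cap E_T$, and let $R_T$ be the radical of the alternating bicharacter $\phi_T|_{D_T}$. Let $\cX_T$ be the set of isomorphism classes of irreducible modules in $\cM$ for the algebra $U$ that contain $T$; condition \eqref{loc} is not imposed. The group $H$ acts on $\cX_T$ by $(X,\mu)\circ\chi=(X,\mu(\chi\bt1))$.

\begin{lemma}\label{cliff}
The action of $H$ on $\cX_T$ is transitive, with stabilizer $\{\chi\mid\chi(R_T)=1\}$. In particular $|\cX_T|=|R_T|$. Each $X\in\cX_T$ decomposes in $\cM$ as
\begin{equation}\label{dec}
X\cong\bigoplus_{\alpha\in D/D_T}\C^n\otimes(U_\alpha\bt T),\qquad n=\sqrt{|D_T:R_T|}.
\end{equation}
\end{lemma}

\begin{proof}
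Consider the category of $U$-modules in $\cM$ whose underlying objects are direct sums of modules $U_\alpha\bt T$. It is closed under subquotients and contains $U\bt T$. Hence it contains every member of $\cX_T$.

For $X$ in this category, the components $\mu_\alpha:U_\alpha\bt X\to X$ are isomorphisms, since $\mu_\alpha(1\bt\mu_{-\alpha})=m_{\alpha,-\alpha}\bt1$ for all $\alpha$. So all $U_\alpha\bt T$ have the same multiplicity in $X$. The functor
\[
X\longmapsto\Hom(T,X)=\Hom_U(U\bt T,X)
\]
is thus exact and kills no nonzero object. Therefore $U\bt T$ is a projective generator, and the functor is an equivalence onto the finite-dimensional modules of $\End_U(U\bt T)^{\mathrm{op}}$.

This algebra has a basis $\{e_\alpha\}_{\alpha\in D_T}$, acting on $\xi\in\Hom(T,X)$ by $e_\alpha\xi=\mu_\alpha(1\bt\xi)f_\alpha^{-1}$. Associativity gives
\[
e_\alpha e_\beta\,\xi=\mu_{\alpha+\beta}(1\bt\xi)(m_{\alpha,\beta}\bt1)\bigl(f_\alpha(1\bt f_\beta)\bigr)^{-1}.
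\]
So $e_\alpha e_\beta\in\C^*e_{\alpha+\beta}$. From \eqref{phi} and commutativity we get $e_\beta e_\alpha=\phi_T(\alpha,\beta)e_\alpha e_\beta$. Such a twisted group algebra is semisimple, and its centre is spanned by the $e_\alpha$ with $\alpha\in R_T$. It has $|R_T|$ irreducible modules, all of dimension $n$, and they are distinguished by their central characters. Passing from $X$ to $X\circ\chi$ multiplies $e_\alpha$ by $\chi(\alpha)$. The assertions follow.
\end{proof}

For $\alpha$ in the fixed subgroup $D^\sigma$, the map $(g\bt1)t_{U_\alpha,T}$ is an automorphism of the irreducible module $U_\alpha\bt T$. We denote this scalar by $\kappa_g(\alpha,T)$.

\begin{thm}\label{abstract}
We have $(1-\sigma)D\le R_T$. An irreducible $g$-twisted $U$-module containing $T$ exists if and only if $\kappa_g(\alpha,T)=1$ for all $\alpha\in D^\sigma$. The lifts with this property form one $H$-conjugacy class. For each of them there are exactly $|R_T:(1-\sigma)D|$ such modules, and they decompose as in \eqref{dec}.
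\end{thm}

\begin{proof}
The finite group $G=H\langle g\rangle$ has $U^G=B$. By Theorem \ref{McR}(2), each $X\in\cX_T$ is $g_X$-twisted for some $g_X\in G$. Since $U$ is simple, $Y_X$ is injective. Hence $g_X$ is unique, and it restricts to $\sigma$ on $V^0$.

We have $g_{X\circ\chi}=\chi^{-1}g_X\chi$, and this acts on $U_\alpha$ as $\chi(\alpha-\sigma\alpha)\,g_X$. The characters $\chi\circ(1-\sigma)$ are exactly those that are trivial on $D^\sigma$. So two lifts are $H$-conjugate if and only if they agree on $\bigoplus_{\alpha\in D^\sigma}U_\alpha$, and each class has $|(1-\sigma)D|$ elements.

By Lemma \ref{cliff}, the equivariant map $X\mapsto g_X$ sends $\cX_T$ onto one class. Its fibres all have $|R_T|/|(1-\sigma)D|$ elements. A character that is trivial on $R_T$ fixes $X$, hence commutes with $g_X$, hence is trivial on $(1-\sigma)D$. This shows that $(1-\sigma)D\le R_T$.

Finally, let $\alpha\in D^\sigma$. Restrict \eqref{loc} for $g_X$ to $U_\alpha\bt T$, on which $\mu$ is nonzero. We get $\kappa_{g_X}(\alpha,T)=1$. Writing $g=g_X\chi$, we find $\kappa_g(\alpha,T)=\chi(\alpha)$. Thus $g$ is conjugate to $g_X$ exactly when $\kappa_g(\cdot,T)=1$.
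\end{proof}

\section{Simple current extensions and permutation orbifolds}\label{S5}

In this section, we compute $\phi_T$ and $\kappa_g$ for permutations and deduce the classification. Let $V^0$, $\bar V$ and $\sigma$ be as in Section \ref{S3}, with the $V_p$ not necessarily rational. Let $U$ and $g$ be as in Section \ref{S4}.

\subsection{The commutator form and the lifted action}

Simple currents of $V^0$ are tensor products of simple currents, so $D\le\prod_pE(V_p)^{k_p}$. Define
\[
s:D\to E(\bar V)=\prod_pE(V_p),\qquad (s\alpha)_p=\sum_{i=1}^{k_p}\alpha_{p,i}.
\]
For an irreducible $\bar V$-module $W$, put $D_W=s^{-1}(E_W)$ and
\begin{equation}\label{Omega}
\Omega_W(\alpha,\beta)=\phi_W(s\alpha,s\beta)\prod_{p=1}^r\ \prod_{1\le i<l\le k_p}b(\alpha_{p,i},\beta_{p,l}),\qquad\alpha,\beta\in D_W.
\end{equation}

\begin{lemma}\label{form}
Let $T=T_\sigma(W)$. Then $U_\alpha\bt T\cong T_\sigma(J_{s\alpha}\bt W)$ for $\alpha\in D$. Moreover, $D_T=D_W$ and $\phi_T|_{D_T}=\Omega_W$.
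\end{lemma}

\begin{proof}
Since $\Phi(U_\alpha)\cong J_{s\alpha}$, the first claim follows from the isomorphism $\Xi$ and Lemma \ref{first}(2). It implies $D_T=D_W$.

Let $\alpha,\beta\in D_W$, and put $M=U_\alpha$, $N=U_\beta$. Set $f'_\alpha=f_\alpha\Xi_{M,T}$ and $f'_\beta=f_\beta\Xi_{N,T}$. Compose \eqref{phi} for $f_\alpha,f_\beta$ with $\Xi_{M\bt N,T}(\iota\varphi_{M,N}\bt1)$. Using \eqref{key1} on both sides, we obtain
\[
f'_\alpha(1\bt f'_\beta)=\phi_T(\alpha,\beta)\,f'_\beta(1\bt f'_\alpha)(\iota\zeta\bt1),\qquad
\zeta=\varphi_{N,M}^{-1}\,\Phi(c_{M,N})\,\varphi_{M,N}.
\]
In the braid $\zeta$, each $M_x$ crosses each $N_y$ once, and there are no other crossings. The crossing is $c_{M_x,N_y}$ if $x\ge y$, and it is $c_{N_y,M_x}^{-1}$ if $x<y$. For $x<y$ in the same cycle, we have
$c_{N_y,M_x}^{-1}=b(\alpha_x,\beta_y)^{-1}c_{M_x,N_y}$.
For different cycles the two crossings coincide. Hence
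\[
\zeta=\prod_p\prod_{i<l}b(\alpha_{p,i},\beta_{p,l})^{-1}\cdot c_{\Phi(M),\Phi(N)}.
\]
On the other hand, by Lemma \ref{first}(3), the maps $f'_\alpha,f'_\beta$ satisfy \eqref{phi} with the scalar $\phi_W(s\alpha,s\beta)$. Comparing the two relations gives $\phi_T(\alpha,\beta)=\Omega_W(\alpha,\beta)$.
\end{proof}

A word $\alpha\in D^\sigma$ is constant along each cycle, say $\alpha_{p,i}=a_p$. Put $\bar\alpha=(a_p)_p\in E(\bar V)$. Then $U_\alpha\cong\bigotimes_pJ_{a_p}^{\otimes k_p}$. By Schur's lemma, $g$ acts on this space as a scalar $\epsilon_g(\alpha)$ times the shift \eqref{shift} of vectors, taken without signs.

\begin{lemma}\label{kappa}
For $\alpha\in D^\sigma$, we have
\[
\kappa_g(\alpha,T_\sigma(W))=\epsilon_g(\alpha)\,q(\bar\alpha)^{-1}\,\e\bigl(h(J_{\bar\alpha}\bt W)-h(W)\bigr).
\]
\end{lemma}

\begin{proof}
Put $M=U_\alpha$. Our identification gives $\tw M=M$, and $g$ becomes the scalar $\epsilon_g(\alpha)$. We evaluate the right side of \eqref{key2}. In the $p$-th block, $\gamma_M$ consists of $k_p-1$ crossings $c_{J_{a_p},J_{a_p}}$. Since $\prod_pq(a_p)^{k_p}=q(\alpha)=1$, it is the scalar
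\[
\prod_pq(a_p)^{k_p-1}=q(\bar\alpha)^{-1}.
\]
The product of everything to the right of $M_{p,k_p}$ is, by Lemma \ref{first}(2), a module $T_\sigma(W')$ with $W'$ irreducible and $W'_p=W_p$. By Lemma \ref{first}(2) and (4), $t_{M_{p,k_p}}^{k_p}$ is therefore the scalar $\e(h(J_{a_p}\bt W_p)-h(W_p))$. Multiplying these scalars gives the formula.
\end{proof}

\subsection{Classification of twisted modules}

The group $s(D)$ acts on the irreducible $\bar V$-modules by fusion. Let $[W]$ denote the orbit of $W$.

\begin{thm}\label{main}
Let $V_1,\dots,V_r$ be simple $C_2$-cofinite VOAs of CFT type. Let $U$ be a $D$-graded simple current extension of $V_1^{\otimes k_1}\otimes\cdots\otimes V_r^{\otimes k_r}$, and let $g$ be any lift of $\sigma$. Let $W$ be an irreducible $\bar V$-module.
\begin{enumerate}
\item The form $\Omega_W$ in \eqref{Omega} is an alternating bicharacter on $D_W$. Its radical $R_W$ contains $(1-\sigma)D$.
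\item The module $T_\sigma(W)$ is contained in an irreducible $g$-twisted $U$-module if and only if
\begin{equation}\label{exist}
\epsilon_g(\alpha)\,\e\bigl(h(J_{\bar\alpha}\bt W)-h(W)\bigr)=q(\bar\alpha)\qquad\text{for all }\alpha\in D^\sigma.
\end{equation}
\item If \eqref{exist} holds, there are exactly $j=|R_W:(1-\sigma)D|$ inequivalent such modules. As a twisted $V^0$-module, each of them is isomorphic to
\[
\bigoplus_{W'\in[W]}\C^n\otimes T_\sigma(W'),\qquad n=\sqrt{|D_W:R_W|}.
\]
\item Every irreducible $g$-twisted $U$-module arises in this way from a unique orbit. Their total number is $\sum_{[W]}|R_W:(1-\sigma)D|$, summed over the orbits satisfying \eqref{exist}.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1)--(3) follow from Theorem \ref{abstract} and Lemmas \ref{form} and \ref{kappa}. A $g$-twisted $U$-module has finite length in $\cM$. If it is nonzero, it therefore contains some $T_\sigma(W)$, by Theorem \ref{known}(1). For an irreducible module, (3) shows that $[W]$ is determined. This proves (4).
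\end{proof}

\begin{cor}\label{lifts}
The map $g\mapsto\epsilon_g$ induces a bijection from the $H$-conjugacy classes of lifts of $\sigma$ onto $\irr(D^\sigma)$. For each $W$, exactly one class satisfies \eqref{exist}.
\end{cor}

\begin{proof}
The second claim is part of Theorem \ref{abstract}. Taking $W=\bar V$, we find a lift with $\epsilon_g(\alpha)=q(\bar\alpha)\e(-h(J_{\bar\alpha}))$. This is a character, because $q(a)$ and $\e(h(J_a))$ have the same associated bicharacter $b$. Now $\epsilon_{g\chi}=\epsilon_g\cdot\chi|_{D^\sigma}$, and $g\chi$ is conjugate to $g$ exactly when $\chi|_{D^\sigma}=1$.
\end{proof}

\begin{cor}\label{cyclic}
Suppose that each $E_{W_p}$ is cyclic, with generator $d_p$. If $s\alpha=(u_pd_p)_p$ and $s\beta=(u'_pd_p)_p$, then
\[
\Omega_W(\alpha,\beta)=\prod_p\Bigl(q(d_p)^{-u_pu'_p}\prod_{i<l}b(\alpha_{p,i},\beta_{p,l})\Bigr).
\]
In particular, $n$ and $j$ are determined by $D$, by $q$ and by the fusion action of the simple currents.
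\end{cor}

\begin{proof}
We have $\phi_W=\prod_p\phi_{W_p}$, and $\phi_{W_p}$ is a bicharacter with $\phi_{W_p}(d_p,d_p)=q(d_p)^{-1}$.
\end{proof}

\begin{rem}
For $r=1$ and rational self-dual $V$, Theorem \ref{main} recovers the relation $n^2j=|D_W:(1-\sigma)D|$ and identifies the unknowns of \cite[Section 5]{LY}. The subgroup $D''$ there is $R_W$, the subgroup $A^t_W$ is a maximal isotropic subgroup for $\Omega_W$, and the automorphisms twisting the induced modules are the lifts that satisfy \eqref{exist}.
\end{rem}

\section{Explicit examples}\label{S6}

In this section, we evaluate the formulas for binary codes, for a $\Z_4$-code and for the Moonshine VOA. In the rational cases, a permutation preserving $D$ has a lift by \cite{Sh04}.

\subsection{Binary code VOAs}

Let $J$ be a simple current of order two for $V$, and write $q=q(J)$. Let $U$ be an extension of $V^{\otimes k}$ graded by a binary code $C\le\langle J\rangle^k$, and let $\sigma$ be any automorphism of $C$. Then $s\alpha\in\F_2^r$ records the parities of $\alpha$ on the cycles. Put
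\[
I=\{p\mid J\bt W_p\cong W_p\},\qquad C_I=\{u\in s(C)\mid\supp u\subset I\}.
\]
If $q=-1$, then $b(J,J)=1$ and $\Omega_W(\alpha,\beta)=(-1)^{s\alpha\cdot s\beta}$. Whenever \eqref{exist} holds, we get
\begin{equation}\label{code}
n^2=|C_I:C_I\cap C_I^\perp|,\qquad j=|\ker s:(1-\sigma)C|\cdot|C_I\cap C_I^\perp|.
\end{equation}

\begin{exa}
Let $V=L(\frac12,0)$ and $J=L(\frac12,\frac12)$, so that $U$ is the code VOA of an even code $C$. Here $I$ is the set of cycles with $W_p=L(\frac12,\frac1{16})$, and \eqref{exist} becomes
\[
\epsilon_g(\alpha)=(-1)^{|I\cap\supp\bar\alpha|}\qquad(\alpha\in C^\sigma).
\]
Together with \eqref{code}, this classifies the irreducible twisted modules for every automorphism that preserves the Virasoro frame. The untwisted case is due to Miyamoto \cite{Mi98}.
\end{exa}

\begin{exa}
Let $V$ and $J$ be the even and odd parts of the symplectic fermion superalgebra $SF$ with $d$ pairs of fermions. Then $V$ is $C_2$-cofinite but not rational, and $q=-1$. The irreducible modules have weights $0,1,-\frac d8,\frac{4-d}8$. The current $J$ interchanges the first two and the last two \cite{Ab,M2}. An even code $C$ defines a subalgebra $U$ of $SF^{\otimes k}$, and the signed permutation action lifts $\sigma$. Since $I=\emptyset$, we have $n=1$ and $j=|\ker s:(1-\sigma)C|$. Condition \eqref{exist} says that $\epsilon_g(\alpha)=(-1)^N$, where $N$ is the number of $p\in\supp\bar\alpha$ with $W_p\in\{V,J\}$.
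\end{exa}

\begin{exa}
Let $V=L_{\mathfrak{sl}_2}(\ell,0)$ with $\ell$ odd. Its irreducible modules are $L(\ell,m)$ for $0\le m\le\ell$. The current $J=L(\ell,\ell)$ has $q=\e(\ell/4)$ and acts by $m\mapsto\ell-m$. The Hamming code
\[
C=\langle11110000,\ 00111100,\ 00001111,\ 10101010\rangle
\]
is doubly even, so it defines an extension $U$ \cite{CKL}. Take $\sigma=(12)(34)(56)(78)$.

For every $W$ we have $D_W=C^\sigma$, and $\alpha\mapsto\bar\alpha$ identifies this group with the even code of length $4$. Formula \eqref{Omega} gives $\Omega_W(\alpha,\beta)=(-1)^{\bar\alpha\cdot\bar\beta}$. The radical is $\langle11111111\rangle=(1-\sigma)C$, so $n=2$ and $j=1$. For $\epsilon_g=1$, condition \eqref{exist} says that the four labels $m_p$ have the same parity. Hence there are $\bigl(\frac{\ell+1}2\bigr)^4$ irreducible $g$-twisted modules. They are
\[
\C^2\otimes\Bigl(T_\sigma\bigl(\textstyle\bigotimes_pL(\ell,m_p)\bigr)\oplus T_\sigma\bigl(\bigotimes_pL(\ell,\ell-m_p)\bigr)\Bigr),\qquad m_1,\dots,m_4\text{ even}.
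\]
\end{exa}

\subsection{A $\Z_4$-code}

Consider the example of \cite[Section 6.3]{LY}. Here $V=V_{\sqrt2A_1}$, $E(V)=\Z_4$, $b(u,u')=\e(uu'/4)$ and $\sigma$ is an $8$-cycle. The code $D$ is generated by $\alpha=(1,\dots,1)$ and twice the even binary words. We have $D_W=D$ and $|D:(1-\sigma)D|=4$. For $\beta=(2,2,0,\dots,0)$, formula \eqref{Omega} gives $\Omega_W(\alpha,\beta)=-1$. Thus $n=2$ and $j=1$. This agrees with \cite{LY}, where the value of $j$ is deduced from the holomorphicity of $U$. In addition, \eqref{exist} selects exactly one $W$ for each of the four classes of lifts.

\subsection{The Moonshine VOA and a transposition}

Let $V=V_{\sqrt2E_8}^+$. We use the following facts from \cite{Sh11}. The irreducible $V$-modules are simple currents, and they form a quadratic space $E\cong\F_2^{10}$ of plus type. If $E=E'\oplus E''$ with both summands totally singular, then $V^\natural$ is the extension of $V^{\otimes3}$ graded by
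\[
D=\{(u_1+y,u_2+y,u_3+y)\mid u_i\in E',\ u_1+u_2+u_3=0,\ y\in E''\}.
\]

The $3$-cycle is treated in \cite{LY}. We take $\sigma=(12)$. Then $s\alpha=(u_3,u_3+y)$, so $D_W=\ker s=(1-\sigma)D$ and $n=j=1$. Let $g$ be a lift satisfying \eqref{exist} for $W=V\otimes V$. Its irreducible twisted module is
\[
\bigoplus_{u\in E',\ y\in E''}T_{(12)}(J_u)\otimes J_{u+y}.
\]

This admits a numerical check. A vector of weight $h$ in $J_u$ has weight $\frac{h+1}2$ in $T_{(12)}(J_u)$. We have $V_1=0$ and $\dim V_2=156$. A nonzero singular class has an $8$-dimensional top level of weight $1$, and a nonsingular class has a $1$-dimensional top level of weight $\frac12$. All weights of the twisted module thus lie in $\frac12\Z$, so $g$ is an involution. The subspaces of weights $\frac12$, $1$ and $\frac32$ have dimensions
\[
1,\qquad0,\qquad156+31\cdot8+31\cdot16\cdot8=4372.
\]
These are the first coefficients of the McKay--Thompson series of the class $2A$.

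\begin{thebibliography}{DNRX}
\bibitem[Ab]{Ab} T. Abe, A $\Z_2$-orbifold model of the symplectic fermionic vertex operator superalgebra, Math. Z. 255 (2007).
\bibitem[BDM]{BDM} K. Barron, C. Dong and G. Mason, Twisted sectors for tensor product vertex operator algebras associated to permutation groups, Comm. Math. Phys. 227 (2002).
\bibitem[BFRS]{BFRS} T. Barmeier, J. Fuchs, I. Runkel and C. Schweigert, Module categories for permutation modular invariants, arXiv:0812.0986.
\bibitem[BJLP]{BJLP} M. Bischoff, C. Jones, Y.-M. Lu and D. Penneys, Spontaneous symmetry breaking from anyon condensation, J. High Energy Phys. (2019).
\bibitem[CKL]{CKL} T. Creutzig, S. Kanade and A. Linshaw, Simple current extensions beyond semi-simplicity, Commun. Contemp. Math. 22 (2020).
\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, Mem. Amer. Math. Soc. 295 (2024).
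\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.
\bibitem[DLXY]{DLXY} C. Dong, H. Li, F. Xu and N. Yu, Fusion products of twisted modules in permutation orbifolds, Trans. Amer. Math. Soc.; arXiv:1907.00094.
\bibitem[DNRX]{DNRX} C. Dong, S.-H. Ng, L. Ren and F. Xu, Categorical orbifold theory, arXiv:2611.15630.
\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, Adv. Math. 321 (2017).
\bibitem[FRS]{FRS} J. Fuchs, I. Runkel and C. Schweigert, TFT construction of RCFT correlators III: Simple currents, Nuclear Phys. B 694 (2004).
\bibitem[FSS]{FSS} J. Fuchs, A. N. Schellekens and C. Schweigert, A matrix $S$ for all simple current extensions, Nuclear Phys. B 473 (1996).
\bibitem[GLM]{GLM} C. Galindo, S. Lentner and S. M\"oller, Computing $G$-crossed extensions and orbifolds of vertex operator algebras, arXiv:2409.16357.
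\bibitem[Gu]{Gu} B. Gui, Genus-zero permutation-twisted conformal blocks for tensor product vertex operator algebras: the tensor-factorizable case, arXiv:2111.04662.
\bibitem[H]{H} Y.-Z. Huang, Cofiniteness conditions, projective covers and the logarithmic tensor product theory, J. Pure Appl. Algebra 213 (2009).
\bibitem[HKL]{HKL} Y.-Z. Huang, A. Kirillov Jr. and J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras, Comm. Math. Phys. 337 (2015).
\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory I--VIII, arXiv:1012.4193 and its sequels.
\bibitem[La]{La} C. H. Lam, Induced modules for orbifold vertex operator algebras, J. Math. Soc. Japan 53 (2001).
\bibitem[Le]{Le} J. Lepowsky, Calculus of twisted vertex operators, Proc. Nat. Acad. Sci. USA 82 (1985).
\bibitem[LY]{LY} C. H. Lam and N. Yu, Permutation orbifolds and simple current extensions, arXiv:2606.16582.
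\bibitem[M1]{M1} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, Comm. Math. Phys. 383 (2021).
\bibitem[M2]{M2} R. McRae, Deligne tensor products of categories of modules for vertex operator algebras, arXiv:2304.14023.
\bibitem[Mi98]{Mi98} M. Miyamoto, Representation theory of code vertex operator algebra, J. Algebra 201 (1998).
\bibitem[Mi15]{Mi15} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, Comm. Math. Phys. 335 (2015).
\bibitem[Pa]{Pa} A. G. Passegger, Permutation actions on modular tensor categories of topological multilayer phases, arXiv:1808.06574.
\bibitem[Ri]{Ri} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
\bibitem[Sh04]{Sh04} H. Shimakura, The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots, J. Algebra 280 (2004).
\bibitem[Sh11]{Sh11} H. Shimakura, An $E_8$-approach to the moonshine vertex operator algebra, J. London Math. Soc. 83 (2011).
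\bibitem[SY]{SY} K. Shimizu and H. Yadav, Ribbon categories from ind-exact algebras: simple current case, arXiv:2603.28215.
\bibitem[Xu]{Xu} S. Xu, $G$-crossed braided tensor categories of twisted modules, arXiv:2610.29130.
\bibitem[Y]{Y} H. Yamauchi, Module categories of simple current extensions of vertex operator algebras, J. Pure Appl. Algebra 189 (2004).
\end{thebibliography}

\end{document}
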